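\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\name}[1]{\textbf{\emph{(#1.)}}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
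\newcommand{\bJ}{\mathbf{J}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\hx}{\widehat{\mathbf{x}}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\N}[1]{\left\|#1\right\|}
\newcommand{\Tnorm}[1]{|||#1|||}
\newcommand{\gep}{\gamma_\epsilon}
\newcommand{\gmu}{\gamma_\mu}

\title{A short proof of explicit bounds for the time-harmonic Maxwell equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study outgoing solutions of the time-harmonic Maxwell equations in $\IR^3$, with matrix-valued $L^\infty$ coefficients that obey a monotonicity condition along rays. We give a short proof of the well-posedness results and frequency-explicit bounds of Chaumont-Frelet, Moiola and Spence. The main step is to compare the energy of a field with that of its dilates. This yields a Rellich-type inequality directly for discontinuous coefficients, so that neither smoothing of the coefficients nor $H^1$ regularity of the solution is needed. Existence follows from the bound by a Neumann series. One argument covers both the Lipschitz and the $L^\infty$ theorems of those authors, under a weaker hypothesis and with constants no larger than theirs.
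\end{abstract}

\section{Introduction}

\subsection{The transmission problem}\label{sec:setup}

Given $\omega>0$, we seek $\bE,\bH\in H_{\rm loc}(\curl;\IR^3)$ such that
\begin{equation}\label{eq:maxwell}
\ri\omega\epsilon\bE+\nabla\times\bH=\bJ,\qquad
-\ri\omega\mu\bH+\nabla\times\bE=\bK\qquad\text{in }\IR^3.
\end{equation}
Here $\epsilon$ and $\mu$ are measurable fields of real symmetric $3\times3$ matrices, bounded and uniformly positive definite. We fix $R>0$, write $B_R:=\{|\bx|<R\}$, and assume that $\epsilon=\epsilon_0\MI$ and $\mu=\mu_0\MI$ outside a compact subset of $B_R$, for constants $\epsilon_0,\mu_0>0$. The sources $\bJ,\bK$ belong to $L^2(\IR^3)^3$ and vanish outside $B_R$. With $r:=|\bx|$ and $\hx:=\bx/r$, we impose the Silver--M\"uller condition
\begin{equation}\label{eq:SM}
\big|\sqrt{\epsilon_0}\,\bE-\sqrt{\mu_0}\,\bH\times\hx\big|=\cO(r^{-2})
\quad\text{or}\quad
\big|\sqrt{\mu_0}\,\bH+\sqrt{\epsilon_0}\,\bE\times\hx\big|=\cO(r^{-2})
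\end{equation}
as $r\to\infty$, uniformly in $\hx$.

\subsection{Statement of the results}

\paragraph{Notation.}
The dot product on $\mathbb{C}^3$ is bilinear, and $\preceq$ is the order of quadratic forms. For a positive-definite matrix field $\alpha$ we put $|\bv|_\alpha^2:=\alpha\bv\cdot\conj\bv$ and $\N{\bv}^2_{L^2(D;\alpha)}:=\int_D|\bv|_\alpha^2$. Integrals with no stated domain are over $\IR^3$.

\begin{theorem}\name{Well-posedness and bound for $L^\infty$ coefficients}\label{thm:main}
In the setting of \S\ref{sec:setup}, suppose that there are $\gep,\gmu\in(0,1]$ such that, for each $t>1$,
\begin{equation}\label{eq:mono}
\epsilon(\bx)\preceq t^{1-\gep}\epsilon(t\bx)
\quad\text{and}\quad
\mu(\bx)\preceq t^{1-\gmu}\mu(t\bx)
\quad\text{for almost every }\bx\in\IR^3.
\end{equation}
Then \eqref{eq:maxwell}--\eqref{eq:SM} has exactly one solution, and
\begin{align}\nonumber
&\gep\N{\bE}^2_{L^2(B_R;\epsilon)}+\gmu\N{\bH}^2_{L^2(B_R;\mu)}\\
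&\qquad\le
2\max\Big\{C,\frac{\gep}{\omega^2}\Big\}\N{\bJ}^2_{L^2(B_R;\epsilon^{-1})}
+2\max\Big\{C,\frac{\gmu}{\omega^2}\Big\}\N{\bK}^2_{L^2(B_R;\mu^{-1})},
\label{eq:bound}
\end{align}
where
\[
C:=4mR^2\epsilon_0\mu_0\Big(\frac1{\gep}+\frac1{\gmu}\Big),
\qquad
m:=\begin{cases}1&\text{if }\bJ=\bzero\text{ or }\bK=\bzero,\\ 2&\text{otherwise.}\end{cases}
\]
\end{theorem}

Condition \eqref{eq:mono} says that $r^{1-\gep}\epsilon$ and $r^{1-\gmu}\mu$ do not decrease along rays from the origin. The two main theorems of \cite{CMS} are special cases. (Numbered references to \cite{CMS} are to its arXiv version.)

\begin{cor}\name{Theorems 1.1 and 1.2 of \cite{CMS}}\label{cor:CMS}
In the setting of \S\ref{sec:setup}, let $\epsilon\preceq\epsilon_{\max}\MI$ and $\mu\preceq\mu_{\max}\MI$ almost everywhere in $\IR^3$.

(i) Suppose that $\epsilon,\mu\in W^{1,\infty}$ and that, almost everywhere, the quadratic forms of
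\[
\MI+\big((\bx\cdot\nabla)\epsilon\big)\epsilon^{-1}
\quad\text{and}\quad
\MI+\big((\bx\cdot\nabla)\mu\big)\mu^{-1}
\]
are bounded below by $\gep>0$ and $\gmu>0$, respectively. Then \eqref{eq:maxwell}--\eqref{eq:SM} has exactly one solution, and \eqref{eq:bound} holds with the first and second occurrences of $C$ replaced, respectively, by
\begin{equation}\label{eq:CMSconst}
4mR^2\Big(\frac{\epsilon_{\max}\mu_{\max}}{\gmu}+\frac{\epsilon_0\mu_0}{\gep}\Big)
\quad\text{and}\quad
4mR^2\Big(\frac{\epsilon_{\max}\mu_{\max}}{\gep}+\frac{\epsilon_0\mu_0}{\gmu}\Big).
\end{equation}

(ii) Suppose instead that, for each $t>1$, $\epsilon(\bx)\preceq\epsilon(t\bx)$ and $\mu(\bx)\preceq\mu(t\bx)$ almost everywhere. Then \eqref{eq:maxwell}--\eqref{eq:SM} has exactly one solution, and
\[
\N{\bE}^2_{L^2(B_R;\epsilon)}+\N{\bH}^2_{L^2(B_R;\mu)}
\le2\max\big\{8mR^2\epsilon_0\mu_0,\omega^{-2}\big\}
\Big(\N{\bJ}^2_{L^2(B_R;\epsilon^{-1})}+\N{\bK}^2_{L^2(B_R;\mu^{-1})}\Big).
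\]
\end{cor}

Part (ii) includes star-shaped penetrable obstacles, with no regularity required of the boundary, in which the coefficients take smaller constant values than outside. Theorem \ref{thm:main} also allows coefficients that jump upwards at some points of a ray and decrease slowly elsewhere; these fall under neither (i) nor (ii).

\subsection{Discussion of the proof and its novelty}

\subsubsection{Earlier work}

Frequency-explicit bounds for the Helmholtz equation were obtained with multipliers by Morawetz and Ludwig \cite{ML}; for variable and discontinuous coefficients see \cite{PV,GPS,MS}. The method was carried over to \eqref{eq:maxwell}--\eqref{eq:SM} in \cite{CMS}, and that paper contains the only earlier proof of Corollary \ref{cor:CMS} known to us. The recent paper \cite{OSWZ} treats a different problem, that of a smooth nontrapping perfect conductor, by propagation of singularities. Its Remark 1.3 surveys the available Maxwell resolvent estimates.

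The proof in \cite{CMS} has the following parts.
\begin{enumerate}
\item[(a)] Two pointwise Morawetz identities are derived and integrated, one on each side of $\partial B_R$ \cite[\S2]{CMS}.
\item[(b)] To justify the integration for Lipschitz coefficients, the solution is shown to lie in $H^1(B_R)$, using a regular decomposition and elliptic regularity \cite[Lemma 3.2]{CMS}.
\item[(c)] The divergence of the sources is removed by a projection \cite[Lemma 3.3]{CMS}.
\item[(d)] Rough coefficients are mollified in spherical coordinates, with special treatment of the origin and the polar axis, so as to preserve monotonicity \cite[Lemma 3.4]{CMS}.
\item[(e)] The bound is transferred to rough coefficients by a two-parameter approximation of the fields and the coefficients \cite[\S3.2]{CMS}.
\item[(f)] Existence is deduced from the Fredholm theory of \cite{PWW}.
\end{enumerate}

\subsubsection{Overview of the proof}

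Parts (b), (d) and (e) are needed because the identity in (a) contains derivatives of the coefficients. However, only an inequality is used in the end, and this inequality can be proved without such derivatives. For $\bE_t(\bx):=t\bE(t\bx)$, expanding $\int|\bE-\bE_t|^2_\epsilon\ge0$ gives
\[
\int|\bE|_\epsilon^2-\int|\bE_t|_\epsilon^2\le2\Re\int(\bE-\bE_t)\cdot\epsilon\conj\bE.
\]
A change of variables and \eqref{eq:mono} bound the left-hand side from below. For a compactly supported field, the right-hand side is differentiable in $t$ as soon as $\nabla\times\bE$ and $\nabla\cdot[\epsilon\bE]$ are in $L^2$, and these are the two derivatives that the Maxwell equations control. Letting $t\downarrow1$ gives the required inequality (Lemma \ref{lem:rellich}).

This removes (b), (d) and (e). In place of (a), we add the inequalities for $\bE$ and $\bH$ to Poynting's theorem (Lemma \ref{lem:divfree}). We keep (c), in a modified form (Lemma \ref{lem:split} and Remark \ref{rem:split}), and replace (f) by a Neumann series (\S\ref{sec:existence}). Beyond basic facts about Sobolev spaces, we use only the expansion of a harmonic function in spherical harmonics and the $H^2$ bound for the free-space volume potential. The interior impedance problem, also studied in \cite{CMS}, is not considered here.

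\subsubsection{Origin of the ideas}

The multipliers \eqref{eq:ab} and the use of an orthogonal splitting of the sources come from \cite{CMS}, and the weight $r$ that handles the radiation condition goes back to \cite{ML}. Difference quotients with respect to a dilation parameter appear in Weidmann's proof of the virial theorem for Schr\"odinger operators \cite{We}; see \cite{CK24} for the relation between that theorem and multipliers. Formula \eqref{eq:cartan} is Cartan's formula for the dilation flow, familiar from the proof of the Poincar\'e lemma. The existence argument is the method of continuity \cite[Theorem 5.2]{GT}, applied to a Lippmann--Schwinger equation (on which see, e.g., \cite{KL}). Combining that method with Rellich estimates is standard in potential theory on Lipschitz domains \cite{Ve}. Our contribution is the dilation proof of Lemma \ref{lem:rellich} for $L^\infty$ coefficients, and the resulting direct route to Theorem \ref{thm:main}.

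\section{A Rellich-type inequality}\label{sec:rellich}

\subsection{Normalisation}

The substitution
\[
(\epsilon,\mu,\omega,\bE,\bH,\bJ,\bK)\mapsto
\big(\epsilon/\epsilon_0,\ \mu/\mu_0,\ \omega\sqrt{\epsilon_0\mu_0},\ \sqrt{\epsilon_0}\,\bE,\ \sqrt{\mu_0}\,\bH,\ \sqrt{\mu_0}\,\bJ,\ \sqrt{\epsilon_0}\,\bK\big)
\]
preserves \eqref{eq:maxwell}--\eqref{eq:mono} and the weighted norms of the fields. It multiplies $\omega^2$ and the squared weighted norms of the sources by $\epsilon_0\mu_0$. It is therefore enough to prove Theorem \ref{thm:main} when $\epsilon_0=\mu_0=1$. We assume this, together with \eqref{eq:mono}, until the end of \S\ref{sec:existence}. The pair $(\alpha,\gamma)$ stands for either $(\epsilon,\gep)$ or $(\mu,\gmu)$.

\subsection{Comparing a field with its dilates}

\begin{lemma}\name{Rellich-type inequality for $L^\infty$ coefficients}\label{lem:rellich}
If $\bv\in H(\curl;\IR^3)$ has compact support and $\nabla\cdot[\alpha\bv]\in L^2(\IR^3)$, then
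\begin{equation}\label{eq:rellich}
\gamma\int_{B_R}|\bv|_\alpha^2+\int_{r>R}|\bv|^2
\le2\Re\int\Big((\nabla\times\bv)\cdot(\alpha\conj\bv\times\bx)+(\bv\cdot\bx)\,\nabla\cdot[\alpha\conj\bv]\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bv_t(\bx):=t\bv(t\bx)$. If $\bv$ is smooth, the chain rule gives
\begin{equation}\label{eq:cartan}
\partial_t\bv_t(\bx)=\nabla\big[\bv(t\bx)\cdot\bx\big]-t\,\bx\times(\nabla\times\bv)(t\bx).
\end{equation}
Hence, for any $\bw\in H(\dive;\IR^3)$ and $t>1$,
\begin{equation}\label{eq:homotopy}
\int(\bv-\bv_t)\cdot\conj\bw
=\int_1^t\!\int\Big(s\,(\nabla\times\bv)(s\bx)\cdot\big(\conj\bw(\bx)\times\bx\big)
+\big(\bv(s\bx)\cdot\bx\big)\,\nabla\cdot\conj\bw(\bx)\Big)\rd\bx\rd s.
\end{equation}
For fixed $\bw$, and $\bv$ supported in a fixed ball, both sides are continuous in the $H(\curl)$ norm of $\bv$. By density, \eqref{eq:homotopy} thus holds for the field $\bv$ of the statement, and we may now choose $\bw=\alpha\bv$.

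On the other hand, $2\Re(\bv_t\cdot\alpha\conj\bv)\le|\bv_t|_\alpha^2+|\bv|_\alpha^2$. If $t>1$ is so close to $1$ that $\alpha=\MI$ outside $B_{R/t}$, a change of variables and \eqref{eq:mono} therefore give
\begin{align*}
2\Re\int(\bv-\bv_t)\cdot\alpha\conj\bv
\ge\int\big(|\bv|_\alpha^2-|\bv_t|_\alpha^2\big)
&=\int\big(\alpha(\bx)-t^{-1}\alpha(\bx/t)\big)\bv(\bx)\cdot\conj\bv(\bx)\rd\bx\\
&\ge(1-t^{-\gamma})\int_{B_R}|\bv|_\alpha^2+(1-t^{-1})\int_{r>R}|\bv|^2.
\end{align*}
Divide by $t-1$ and let $t\downarrow1$. Dilations are strongly continuous on $L^2$, so the inner integral in \eqref{eq:homotopy} is continuous in $s$, and the limit is \eqref{eq:rellich}.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:CMS}}

Write $\Tnorm{(\bE,\bH)}^2$ for the left-hand side of \eqref{eq:bound}, and let $\kappa:=\gep^{-1}+\gmu^{-1}$. Thus $\kappa\ge2$ and $C=4m\kappa R^2$.

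\subsection{The bound for divergence-free sources}

In the next lemma the sources need not have compact support.

\begin{lemma}\name{Bound for divergence-free sources}\label{lem:divfree}
Let $\bE,\bH\in H_{\rm loc}(\curl;\IR^3)$ satisfy \eqref{eq:maxwell}--\eqref{eq:SM}, where $(1+r)\bJ,(1+r)\bK\in L^2(\IR^3)^3$ and $\nabla\cdot\bJ=\nabla\cdot\bK=0$ in $\IR^3$. Then, with $f:=|\bJ|_{\epsilon^{-1}}+|\bK|_{\mu^{-1}}$,
\begin{equation}\label{eq:divfree}
\Tnorm{(\bE,\bH)}^2\le4\kappa R^2\int_{B_R}f^2+2\int_{r>R}r^2f^2.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: adding Poynting's theorem.}
For $L>R$, let $\chi(r)$ be the continuous function equal to $1$ for $r\le L$, equal to $0$ for $r\ge2L$, and affine in between. By \eqref{eq:maxwell}, $\nabla\cdot[\epsilon\bE]=\nabla\cdot[\mu\bH]=0$. Thus
\[
\nabla\cdot[\epsilon\chi\bE]=\chi'\,\hx\cdot\bE,\qquad
\nabla\times(\chi\bE)=\chi\nabla\times\bE+\chi'\,\hx\times\bE.
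\]
Apply Lemma \ref{lem:rellich} to $\chi\bE$. The divergence term is $r\chi\chi'|\bE\cdot\hx|^2\le0$ and can be dropped, leaving
\begin{equation}\label{eq:E}
\gep\int_{B_R}|\bE|_\epsilon^2+\int_{r>R}\chi^2|\bE|^2
\le2\Re\int\chi^2(\bK+\ri\omega\mu\bH)\cdot(\epsilon\conj\bE\times\bx)
+2\int r\chi|\chi'|\,|\bE\times\hx|^2.
\end{equation}
In the same way,
\begin{equation}\label{eq:H}
\gmu\int_{B_R}|\bH|_\mu^2+\int_{r>R}\chi^2|\bH|^2
\le2\Re\int\chi^2(\bJ-\ri\omega\epsilon\bE)\cdot(\mu\conj\bH\times\bx)
+2\int r\chi|\chi'|\,|\bH\times\hx|^2.
\end{equation}
Equations \eqref{eq:maxwell} also give Poynting's theorem, $\Re\,\nabla\cdot[\bE\times\conj\bH]=\Re(\bK\cdot\conj\bH-\bJ\cdot\conj\bE)$. Let $\beta:=\max\{R,r\}$ and $S:=\Re\big((\bE\times\conj\bH)\cdot\hx\big)$. Testing with the compactly supported Lipschitz function $2\chi^2\beta$, we find
\begin{equation}\label{eq:P}
-2\int_{r>R}\chi^2S=2\Re\int\chi^2\beta\big(\bK\cdot\conj\bH-\bJ\cdot\conj\bE\big)-4\int r\chi|\chi'|\,S.
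\end{equation}
Now add \eqref{eq:E}, \eqref{eq:H} and \eqref{eq:P}. The terms containing $\omega$ cancel, because
\[
\mu\bH\cdot(\epsilon\conj\bE\times\bx)-\epsilon\bE\cdot(\mu\conj\bH\times\bx)=-2\Re\big((\epsilon\bE\times\mu\conj\bH)\cdot\bx\big)
\]
is real. The result is
\begin{equation}\label{eq:sum}
\Tnorm{(\bE,\bH)}^2+\int_{r>R}\chi^2q
\le2\Re\int\chi^2\big(\bJ\cdot\conj\ba+\bK\cdot\conj\bb\big)+2\int r\chi|\chi'|\,q_T,
\end{equation}
where
\begin{gather}\label{eq:ab}
\ba:=\mu\bH\times\bx-\beta\bE,\qquad\bb:=\epsilon\bE\times\bx+\beta\bH,\\
q:=|\bE|^2+|\bH|^2-2S,\qquad q_T:=|\bE\times\hx|^2+|\bH\times\hx|^2-2S.\nonumber
\end{gather}

\emph{Step 2: the region $r>R$.}
Here
\begin{align*}
r^{-2}|\ba|^2&=|\bE-\bH\times\hx|^2=|\bE|^2+|\bH\times\hx|^2-2S,\\
r^{-2}|\bb|^2&=|\bH+\bE\times\hx|^2=|\bE\times\hx|^2+|\bH|^2-2S,
\end{align*}
and both quantities lie between $q_T$ and $q$. Either alternative in \eqref{eq:SM} therefore gives $q_T\le\cO(r^{-4})$. Since $r|\chi'|\le2$, the last term of \eqref{eq:sum} is at most $\cO(L^{-1})$. Moreover,
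\begin{equation}\label{eq:out}
2\big|\bJ\cdot\conj\ba+\bK\cdot\conj\bb\big|\le2rf\sqrt q\le q+r^2f^2.
\end{equation}

\emph{Step 3: the region $r<R$.}
For almost every $\bx\in B_R$, \eqref{eq:mono} gives $\epsilon(\bx)\preceq t^{1-\gep}\MI\preceq t\,\MI$ for all rational $t>R/r$. Hence $\epsilon\preceq(R/r)\MI$, and likewise $\mu\preceq(R/r)\MI$. It follows that
\[
|\mu\bH\times\bx|_\epsilon\le(R/r)^{1/2}\,r\,|\mu\bH|\le R|\bH|_\mu,
\]
and similarly $|\epsilon\bE\times\bx|_\mu\le R|\bE|_\epsilon$. So $|\ba|_\epsilon$ and $|\bb|_\mu$ are both at most $R(|\bE|_\epsilon+|\bH|_\mu)$, and Young's inequality gives
\begin{equation}\label{eq:in}
2\big|\bJ\cdot\conj\ba+\bK\cdot\conj\bb\big|
\le2Rf\big(|\bE|_\epsilon+|\bH|_\mu\big)
\le\tfrac12\big(\gep|\bE|_\epsilon^2+\gmu|\bH|_\mu^2\big)+2\kappa R^2f^2.
\end{equation}
Insert \eqref{eq:out} and \eqref{eq:in} in \eqref{eq:sum}. The finite integral $\int_{r>R}\chi^2q$ cancels, and letting $L\to\infty$ gives \eqref{eq:divfree}.
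\end{proof}

\subsection{The bound for general sources, and uniqueness}

\begin{lemma}\name{Helmholtz decomposition of a source}\label{lem:split}
Let $\bF\in L^2(\IR^3)^3$ vanish outside $B_R$. Then $\bF=\bF_0+\alpha\nabla\phi$, where $\nabla\cdot\bF_0=0$ in $\IR^3$, $\nabla\phi=\cO(r^{-3})$ as $r\to\infty$, and
\begin{gather}\label{eq:pyth}
\int|\bF_0|^2_{\alpha^{-1}}+\int|\nabla\phi|_\alpha^2=\int_{B_R}|\bF|^2_{\alpha^{-1}},\\
\label{eq:tail}
\int_{r>R}r^2|\bF_0|^2\le3R^2\int_{r>R}|\bF_0|^2.
\end{gather}
\end{lemma}

\begin{proof}
Let $\nabla\phi$ be the orthogonal projection of $\alpha^{-1}\bF$, in $L^2(\IR^3;\alpha)$, onto the closure of $\nabla C_{\rm comp}^\infty(\IR^3)$. By the Sobolev inequality we can take $\phi\in L^6(\IR^3)$. Orthogonality shows that $\bF_0:=\bF-\alpha\nabla\phi$ is divergence free and that \eqref{eq:pyth} holds.

For $r>R$ we have $\bF_0=-\nabla\phi$, so $\phi$ is harmonic there. Being in $L^6$, it has the expansion $\phi=\sum_{\ell\ge0}r^{-\ell-1}Y_\ell(\hx)$, with $Y_\ell$ a spherical harmonic of degree $\ell$. The flux of $\bF_0$ through a large sphere is $4\pi Y_0$, so $Y_0=0$ by the divergence theorem. Hence $\nabla\phi=\cO(r^{-3})$. The $Y_\ell$ are mutually orthogonal on the unit sphere, as are their surface gradients, and thus
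\[
\int_{\partial B_r}|\bF_0|^2=\sum_{\ell\ge1}c_\ell\,r^{-2\ell-2}\quad\text{for }r>R,\quad\text{with }c_\ell\ge0.
\]
Now \eqref{eq:tail} follows term by term, since
$\int_R^\infty r^{-2\ell}\rd r=\frac{2\ell+1}{2\ell-1}R^2\int_R^\infty r^{-2\ell-2}\rd r$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:bound} and of uniqueness]
Let $(\bE,\bH)$ be any solution of \eqref{eq:maxwell}--\eqref{eq:SM}. Write $\bJ=\bJ_0+\epsilon\nabla\phi$ and $\bK=\bK_0+\mu\nabla\psi$ as in Lemma \ref{lem:split}. The fields
\[
\bE_0:=\bE-(\ri\omega)^{-1}\nabla\phi,\qquad\bH_0:=\bH+(\ri\omega)^{-1}\nabla\psi
\]
satisfy \eqref{eq:maxwell}--\eqref{eq:SM} with sources $\bJ_0,\bK_0$. If one of $\bJ,\bK$ vanishes, then so does its divergence-free part. In all cases, therefore,
\[
\big(|\bJ_0|_{\epsilon^{-1}}+|\bK_0|_{\mu^{-1}}\big)^2\le m\big(|\bJ_0|^2_{\epsilon^{-1}}+|\bK_0|^2_{\mu^{-1}}\big).
\]
Lemma \ref{lem:divfree}, \eqref{eq:tail} and the inequality $6\le4\kappa$ now give
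\[
\Tnorm{(\bE_0,\bH_0)}^2\le C\int\big(|\bJ_0|^2_{\epsilon^{-1}}+|\bK_0|^2_{\mu^{-1}}\big).
\]
By the triangle inequality,
\[
\Tnorm{(\bE,\bH)}^2
\le2\int\Big(C|\bJ_0|^2_{\epsilon^{-1}}+\frac{\gep}{\omega^2}|\nabla\phi|^2_\epsilon\Big)
+2\int\Big(C|\bK_0|^2_{\mu^{-1}}+\frac{\gmu}{\omega^2}|\nabla\psi|^2_\mu\Big),
\]
and \eqref{eq:bound} follows from \eqref{eq:pyth}.

The hypotheses remain true when $R$ is increased, so a solution with $\bJ=\bK=\bzero$ vanishes in all of $\IR^3$. The solution constructed in \S\ref{sec:existence} satisfies both alternatives in \eqref{eq:SM}. Its difference from any other solution therefore satisfies at least one of them, and is zero.
\end{proof}

\begin{remark}\name{The choice of projection}\label{rem:split}
In \cite[Lemma 3.3]{CMS} the potentials are taken in $H^1_0(B_R)$ and extended by zero. The corrected sources then have, in general, a non-zero normal trace on $\partial B_R$, and so are not in $H(\dive;\IR^3)$. That membership is used in the proof of \cite[Lemma 3.2]{CMS}, which is applied to them. Projecting in the whole space avoids this difficulty, and by \eqref{eq:tail} it does not increase the constants.
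\end{remark}

\subsection{Existence}\label{sec:existence}

We start from the explicit solution in free space. Let $\Phi(\bx):=\mathrm{e}^{\ri\omega r}/(4\pi r)$, the outgoing fundamental solution of $-\Delta-\omega^2$. Convolution with $\Phi$ is bounded from $L^2(B_R)$ to $H^2(B_\rho)$ for every $\rho>0$ \cite[Theorem 8.2]{CoKr}. Given $(\bF,\bG)\in X:=L^2(B_R)^3\times L^2(B_R)^3$, extended by zero, put $\bu:=\Phi*\bF$, $\bw:=\Phi*\bG$, and
\begin{equation}\label{eq:free}
\bE:=\ri\omega\bu-\frac{\nabla(\nabla\cdot\bu)}{\ri\omega}+\nabla\times\bw,\qquad
\bH:=-\ri\omega\bw+\frac{\nabla(\nabla\cdot\bw)}{\ri\omega}+\nabla\times\bu.
\end{equation}
Since $\nabla\times\nabla\times{}=\nabla\nabla\cdot{}-\Delta$, these fields satisfy $\ri\omega\bE+\nabla\times\bH=\bF$ and $-\ri\omega\bH+\nabla\times\bE=\bG$. In particular they lie in $H_{\rm loc}(\curl;\IR^3)$. If $\Psi$ is $\Phi(\cdot-\by)$ or one of its derivatives, then $\nabla\Psi=\ri\omega\hx\Psi+\cO(r^{-2})$ uniformly for $\by\in B_R$. Hence, for large $r$,
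\[
-\ri\omega\bE=\nabla\times\bH=\ri\omega\,\hx\times\bH+\cO(r^{-2}),\qquad
\ri\omega\bH=\nabla\times\bE=\ri\omega\,\hx\times\bE+\cO(r^{-2}),
\]
and both conditions in \eqref{eq:SM} hold.

For $0\le s\le1$, let $\epsilon_s:=(1-s)\MI+s\epsilon$ and $\mu_s:=(1-s)\MI+s\mu$. These coefficients are bounded and positive definite uniformly in $s$. They satisfy \eqref{eq:mono} with the same $\gep,\gmu$, because $\MI$ does. The fields \eqref{eq:free} solve \eqref{eq:maxwell} with coefficients $\epsilon_s,\mu_s$ and sources $(I+sV)(\bF,\bG)$, where
\[
V(\bF,\bG):=\ri\omega\big((\epsilon-\MI)\bE,\ -(\mu-\MI)\bH\big)
\]
defines a bounded operator on $X$. By \eqref{eq:bound}, the norm of these sources controls $\N{(\bE,\bH)}_X$, and hence $\N{V(\bF,\bG)}_X$, uniformly in $s$. The triangle inequality then gives a constant $c$ such that
\[
\N{(\bF,\bG)}_X\le c\N{(I+sV)(\bF,\bG)}_X\quad\text{for all }(\bF,\bG)\in X\text{ and }s\in[0,1].
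\]
If $I+sV$ is invertible, its inverse therefore has norm at most $c$, and a Neumann series shows that $I+s'V$ is invertible whenever $c\N{V}|s'-s|<1$. Starting at $s=0$, we reach $s=1$ in finitely many steps. With $(\bF,\bG):=(I+V)^{-1}(\bJ,\bK)$, the fields \eqref{eq:free} solve \eqref{eq:maxwell}--\eqref{eq:SM}. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:CMS}}

Part (ii) is Theorem \ref{thm:main} with $\gep=\gmu=1$.

For (i), note that $\gep\le1$, since $\epsilon$ is constant outside $B_R$. The matrix $\MI+((\bx\cdot\nabla)\epsilon)\epsilon^{-1}$ need not be symmetric, but it is similar to the symmetric matrix $\epsilon^{-1/2}(\epsilon+(\bx\cdot\nabla)\epsilon)\epsilon^{-1/2}$. Its eigenvalues are thus real, and testing the hypothesis on eigenvectors shows that they are at least $\gep$. Hence $\epsilon+(\bx\cdot\nabla)\epsilon\succeq\gep\epsilon$, that is,
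\[
\partial_r\big(r^{1-\gep}\epsilon\big)=r^{-\gep}\big((1-\gep)\epsilon+(\bx\cdot\nabla)\epsilon\big)\succeq0\quad\text{almost everywhere.}
\]
Integration along almost every ray gives \eqref{eq:mono} for $\epsilon$, and the same argument applies to $\mu$. Theorem \ref{thm:main} therefore applies. Finally, $\epsilon_0\mu_0\le\epsilon_{\max}\mu_{\max}$, so $C$ is no larger than either constant in \eqref{eq:CMSconst}. \qed

\end{document}
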